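# How Many Labels Certify a Coloring?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In local certification, a prover labels the vertices of a graph, and each vertex accepts or rejects after inspecting a ball of constant radius. The property of $k$-colorability can be certified with $k$ labels, by writing down a coloring, and it is natural to ask how much of this can be saved. We show that the optimal number of labels is $\Theta(k)$. At least $k/2^{13}$ labels are needed at every radius, even with unique identifiers, while $\lceil k/2\rceil+2$ labels suffice at some radius. Thus the optimal certificate size is $\log_2k-O(1)$ bits. We also determine, up to an additive constant, the number of set quantifiers needed to define $k$-colorability in monadic NP. Finally, we prove the conjecture of Balliu et al. that local advice for 3-coloring cannot be made arbitrarily sparse. The lower bound combines a random list-coloring instance, built at many scales simultaneously, with an entropy argument and a hybrid argument.

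## 1 Introduction

Many graph properties become locally checkable once the vertices are given a little extra information. In distributed computing, this is the idea behind proof labeling schemes [10] and locally checkable proofs [9]. In finite model theory, it is the idea behind monadic NP [1, 6], where a sentence guesses some sets of vertices and then checks a first-order condition. In both settings, the basic question is how much must be guessed.

Colorability is the standard first example. Let $q(k,r)$ be the least number of distinct labels with which $k$-colorability can be certified, when each vertex sees the identifiers and labels within distance $r$. Clearly $q(k,r)\le k$. Whether one can do substantially better is the first open problem in Feuilloley's survey [7].

Previous work gives the following picture. Ardévol Martínez et al. [2] showed that two labels are not enough for $k\geq3$ at radius 1, when vertices cannot see the identifiers of their neighbors. Bousquet, Feuilloley, and Zeitoun [4] showed that exactly $k$ labels are needed at radius 1 in anonymous graphs. With identifiers and radius $r$, they proved a lower bound of about $(\log k)/(4r)$ bits, and asked whether the dependence on $r$ can be removed. They also showed that two labels suffice at radius $O(\log k)$ on graphs that are locally uniquely colorable.

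Balliu et al. [3] studied the related task of computing a coloring locally from advice. They showed that one bit per vertex suffices for 3-coloring graphs of bounded degree. They conjectured that this advice cannot be made arbitrarily sparse, and that one bit does not suffice for large $k$. Their lower bound for general locally checkable problems assumes the Exponential Time Hypothesis.

Here we determine the optimal number of labels up to a constant factor. We first show that $q(k,r)\le\lceil k/2\rceil+2$ for some $r=O(k\log k)$, so the obvious scheme is not optimal for any $k\ge6$ (Theorem 3). Our main result (Theorem 12) is that $q(k,r)\ge k/2^{13}$ for **every** $r$. No radius, however large compared with $k$, saves more than 13 bits. Even at radius 1, the leading coefficient of $\log k$ was not known in the presence of identifiers.

The same bound holds unconditionally for advice. It also holds for the number of set quantifiers in monadic NP, a measure studied by Otto [12] (Corollary 13). Since our proof bounds the total information in a labeling, it also yields the conjecture on sparse advice for 3-coloring (Theorem 14).

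We follow the pattern of Ajtai and Fagin [1]: we choose a random graph whose distracting edges all point backwards in a hidden order, and take a union bound over labelings. We then exchange two edges, as in Fagin, Stockmeyer, and Vardi [6]. Chains of cliques propagate the colors, as in [4, 9], and identifiers are removed by the Ramsey argument of Naor and Stockmeyer [11].

The new ingredient is an instance that is globally rigid, but in which a vertex locally appears to have $\Omega(k)$ possible colors. Each constraint is placed at a random one of very many scales. An entropy increment argument, of the kind used for regularity lemmas [13], shows that local information says almost nothing about a typical scale. A hybrid argument makes the resulting probability bound strong enough for the union bound.

## 2 Preliminaries and Background

We write $[m]=\{1,\dots,m\}$, and $\log$ has base 2. Graphs are finite and simple. The *$r$-ball* of a vertex $x$ is the subgraph induced by the vertices within distance $r$ of $x$, rooted at $x$.

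### 2.1 Certificates and Advice

The input is a connected $n$-vertex graph with distinct integer identifiers. A *labeling* maps the vertices to a finite set $\Sigma$. A *verifier of radius $r$* is an arbitrary function that accepts or rejects a vertex, given its $r$-ball with identifiers and labels. It *certifies* $k$-colorability on a class of graphs if, for every graph in the class and all identifiers, the graph is $k$-colorable exactly when some labeling makes all vertices accept.

Our lower bounds hold even if the identifiers are $1,\dots,n$ and the verifier knows $n$. Our upper bound uses neither assumption.

An *advice algorithm of radius $r$* for $k$-coloring outputs a color from the same information. On every $k$-colorable input, some labeling must make the outputs a proper $k$-coloring. By comparing the outputs of neighbors, we obtain from it a verifier of radius $r+1$.

### 2.2 Monadic NP

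A *monadic NP sentence* has the form $\exists X_1\cdots\exists X_c\,\psi$, where the $X_i$ range over sets of vertices and $\psi$ is first-order. A choice of the $X_i$ is a labeling with $2^c$ labels. We use the following form of Hanf's theorem.

**Lemma 1 (Hanf Locality, [6]).** *For every first-order sentence $\psi$ there is an $r$ such that two finite labeled graphs agree on $\psi$ whenever some bijection between them preserves the isomorphism types of labeled $r$-balls.*

### 2.3 Two Estimates

For $a\ge1$ and $0<t\le m$, we have
$$\sum_{i\le t}\binom mi a^i\le (eam/t)^t. \tag{1}$$
We write $\|\mu-\nu\|$ for total variation distance. Pinsker's inequality [5] states that $\|\mu-\nu\|^2\le \mathrm{KL}(\mu\,\|\,\nu)/2$, where the divergence is measured in nats.

## 3 The Upper Bound

The idea is to merge the colors in pairs, and to separate each pair again using a sparse set of hints. Sparse parity hints appear in [3], and a reserved label marking well-separated centers appears in [4]. We use a flow argument to balance the hints when degrees are unbounded.

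**Lemma 2.** *Let $H$ be a connected graph with at least $m$ vertices, and let $Z$ be a maximal set of vertices at pairwise distance more than $2m$. Assign each vertex to its nearest member of $Z$, breaking ties by identifier. Then each part has at least $m$ vertices, all within distance $2m$ of its center.*

*Proof.* The distance bound follows from maximality. Each part contains the $m$-ball of its center, which has at least $m$ vertices. ∎

**Theorem 3.** *For every $k\geq 2$, there is an $r=O(k\log k)$ with $q(k,r)\le\lceil k/2\rceil+2$.*

*Proof.* Let $p=\lceil k/2\rceil$. Choose $m=O(k\log k)$, with $m\ge2$, such that $p(em)^{2/m}\le(p+1)^{1-1/m}$. The radius is $10m+1$. A graph with fewer than $m$ vertices is visible in full and is decided directly, so assume that the input $G$ has at least $m$ vertices.

**The labeling.** Fix a proper $k$-coloring, and let $G_i$ be the subgraph induced by the colors $2i-1$ and $2i$. Apply Lemma 2 to $G$, and call the parts *clusters*. Apply it also to every component with at least $m$ vertices of every $G_i$, and call these parts *pieces*.

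Let each piece spread one unit of flow evenly over its vertices. The pieces are disjoint, so a cluster $K$ receives at most $|K|/m$ units. By integrality of flows, we can choose one *seed* in each piece so that every cluster $K$ contains at most $\lceil|K|/m\rceil\le2|K|/m$ seeds.

The *message* of $K$ gives the pair index $i$ of each of its vertices, the set of its seeds, and the parity of the color of each seed. By (1), the number of possible messages is at most
$$p^{|K|}(em)^{2|K|/m}\le(p+1)^{|K|-1}.$$
Give the center of $K$ a reserved label. Write the message in base $p+1$ on the other vertices of $K$, in order of identifier. This uses $p+2$ labels.

**The verifier.** From its $6m$-ball, a vertex recovers its cluster and the message, and hence its pair index $i$. If its component in $G_i$ has fewer than $m$ vertices, it takes color $2i-1$ or $2i$, according as its distance in $G_i$ to the least identifier of the component is even or odd. Otherwise, it finds a seed within distance $4m$ in $G_i$, and obtains its color from the seed's color and the parity of the distance.

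This color depends only on the $10m$-ball. A vertex accepts if decoding succeeds for it and its neighbors, its color is in $[k]$, and no neighbor has the same color. The labeling above is accepted, since it decodes to the original coloring up to exchanging two colors on small components. Conversely, any accepted labeling decodes to a proper $k$-coloring. ∎

## 4 The Lower Bound

Throughout this section, fix $k>2^{13}$, a radius $r\ge1$, and a finite label set $\Sigma$. Put $d=k-1$. For each $m$, fix a set $\mathcal C_m\subseteq\Sigma^m$, closed under permuting coordinates, with
$$|\mathcal C_m|\le(k/2^{13})^m.$$
A labeling of $m$ vertices is *cheap* if it belongs to $\mathcal C_m$. If $|\Sigma|\le k/2^{13}$, we may declare all labelings cheap. We shall construct a $k$-colorable graph on which no cheap labeling is a sound certificate.

Let $\rho=2r+1$ and $R=3\rho$. Let $D$ bound the size of a $10R$-ball in a graph of degree at most $d+2$. Choose $\varepsilon>0$ with $d^\varepsilon\le2^{0.01}$. The construction has three more parameters. We first take $Q$ sufficiently large, and then take $\ell$ and $S$ sufficiently large in terms of $Q$ and the constants above.

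### 4.1 The Construction

**The Building Block Gadgets.** Let $N=d^S\ell$. A *column* consists of a *word* in $[d]^S$ and an *index* in $[\ell]$. The $\ell$ columns with a given word form a *block*. There are also $N$ *rows* and a sequence of $N/d$ *palettes*, with $d$ rows assigned to each palette.

A palette is a clique on $k$ vertices, numbered $1,\dots,k$. In consecutive palettes, vertices are adjacent exactly when their numbers differ. So in any proper $k$-coloring, after renaming the colors, vertex $\beta$ of every palette has color $\beta$. The first vertex of the first palette is the *anchor*.

The remaining vertices are *cells*. Each cell lies in one row and one column, and has a *planted color* in $[d]$. Planted colors will be distinct within each row and each column. Let $A(s)$ and $B(t)$ be the sets of planted colors in row $s$ and in column $t$. A cell $v$ in row $s$ and column $t$ has the *list*
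$$L(v)=A(s)\cap B(t).$$
In the graph $G$, two cells are adjacent if they share a row or a column. A cell $v$ is adjacent to vertex $\beta$ of its row's palette exactly when $\beta\notin L(v)$.

The planted colors give a proper $k$-coloring of $G$. The degree is at most $k^2+k$, and $G$ is connected because no list contains $k$.

**The Random Instance.** Each row $s$ has $d$ *slots*. Independently of the other rows, it makes the following uniform choices:

1. a *scale* $j\in[S]$ and a prefix $w\in[d]^{j-1}$;
2. a permutation $\pi_s$ of $[d]$;
3. independently for each slot $i$, a column whose word begins with $w\,\pi_s(i)$.

The planted color of slot $i$ is $\pi_s(i)$. A slot is *live* if no slot of an earlier row has the same column and the same planted color. The cells of $G$ are the live slots.

For $\alpha\in[d]$, order the words lexicographically, treating $\alpha$ as the largest letter. Let $<_\alpha$ order the columns by word in this way, and then by index. The construction has the following property:

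> **(★)** In every row, the slot with planted color $\alpha$ has a strictly larger word, in the order for $\alpha$, than every other slot.

Independently, give each slot and each palette vertex a uniform *bucket* in $[Q]$. Let $\prec$ order the vertices of $G$ by bucket, with ties broken arbitrarily. The buckets will serve to handle identifiers.

**The Skeleton.** It is convenient to work with a sparser graph $\Gamma$, which has one node for each palette, row, cell, and column. Consecutive palettes are adjacent, each row is adjacent to its palette, and each cell is adjacent to its row and its column. The edge from a cell to its column is the cell's *link*. The degree of $\Gamma$ is at most $d+2$.

Given a labeling of $G$, we decorate each node with its kind. We decorate rows with $A(s)$ and columns with $B(t)$. Cells and palettes are decorated with the labels and buckets of the vertices they represent, listed by number in the case of a palette. Adjacent vertices of $G$ are within distance 2 in $\Gamma$. Hence the $r$-ball of a vertex in $G$, with its labels and buckets, is determined by the decorated $\rho$-ball of its node.

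The *profile* of a cell is the isomorphism type of its decorated $R$-ball in $\Gamma$. Let $T$ be the number of possible such types in graphs of degree at most $d+2$. Note that $T$ does not depend on $\ell$ or $S$.

A cell is *clean* if:

- (a) it lies on no cycle of length at most $R$ in $\Gamma$;
- (b) the vertices represented in its $R$-ball have distinct buckets; and
- (c) its $R$-ball does not contain the first palette.

Call a row *spread* in a graph if its node and the $d$ columns it chose are pairwise at distance more than $10R$.

**Lemma 4.** *Fix a graph of degree at most $d+2$ that contains the node of row $s$ and all columns, and that does not depend on the choices of row $s$. Then row $s$ is spread in it with probability at least $1-d^2D/\ell$.*

*Proof.* There are at most $d^2$ pairs of nodes to consider, and each pair includes a column. The index of that column is uniform given the other node. So the two are within distance $10R$ with probability at most $D/\ell$. ∎

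**Lemma 5.** *With probability at least $0.11$, there are at least $0.4\,dN$ cells, and at most $\varepsilon dN/2$ of them are not clean.*

*Proof.* Given a row's scale $j$, the column of its slot of color $\alpha$ is uniform among the $N/d$ columns with $j$-th letter $\alpha$. Two rows therefore choose the same column for $\alpha$ with probability $1/N$ if their scales differ, and $d/N$ otherwise.

Let $P$ count the ordered pairs of slots, possibly equal, with the same column and planted color. For $S\ge10d$, we have $\mathbb EP\le dN(2+d/S)\le2.1\,dN$. Thus $P\le2.5\,dN$ with probability at least $0.16$. By Cauchy–Schwarz, the number of cells is at least $(dN)^2/P$, which is then at least $0.4\,dN$.

Call row $s$ *bad* if it is not spread in the graph obtained from $\Gamma$ by deleting the cells of rows $s,s+1,\dots,N$. That graph depends only on the earlier rows, so Lemma 4 applies.

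Consider a cycle of length at most $R$ through a cell, and let $s$ be the last row with a cell on this cycle. Cells have degree 2, so the cycle contains the node of row $s$. Start at the column of such a cell and follow the cycle away from the cell. Stop at the node of row $s$, or at the column of another cell of row $s$ on the cycle. This path uses only cells of earlier rows, so $s$ is bad. Hence every cell violating (a) is within distance $R$ of a bad row.

The expected numbers of cells violating (a), (b), and (c) are therefore at most $Nd^2D^2/\ell$, $dN(kD)^2/Q$, and $D$, respectively. For large $Q$ and $\ell$, their sum is at most $\varepsilon dN/40$. By Markov's inequality, the second assertion fails with probability at most $0.05$. ∎

### 4.2 Swapping Two Cells

Let $v$ and $v'$ be cells in columns $t$ and $t'$, with $B(t)=B(t')$. To *swap* them is to move $v$ to column $t'$ and $v'$ to column $t$. Rows, lists, and degrees do not change. We write $G'$ and $\Gamma'$ for the resulting graph and skeleton.

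**Lemma 6 (Fatal Swap Lemma).** *Suppose that $v$ has planted color $\alpha$, that $v'$ has a different planted color, and that $\alpha\in L(v')$. Suppose also that $t'$ is in the same block as $t$ and has a smaller index. Then $G'$ is not $k$-colorable.*

*Proof.* Let $U$ be the set of columns $u\le_\alpha t$ with $\alpha\in B(u)$. Let $V$ be the set of rows that, before the swap, have a cell of planted color $\alpha$ in a column of $U$. These cells give a bijection between $U$ and $V$.

The row of $v'$ has a cell of planted color $\alpha$. By (★), the word of that cell is larger than the common word of $t'$ and $t$. So this row is not in $V$. By (★) again, after the swap every cell in a row of $V$ lies in a column strictly before $t$.

Suppose that $G'$ has a proper $k$-coloring, named according to the palettes. Row $s$ is a clique of $|A(s)|$ cells with lists inside $A(s)$, so it uses every color of $A(s)$. Thus each row of $V$ has a cell of color $\alpha$, and this cell lies in a column of $U\setminus\{t\}$. Two of these cells share a column, which is a contradiction. ∎

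**Lemma 7 (Invisible Swap Lemma).** *Suppose that $v$ and $v'$ are clean, have the same profile, and are at distance more than $10R$ in $\Gamma$. Then for each vertex $x$, one of the following holds:*

1. *the $r$-balls of $x$ in $G$ and $G'$ are identical; or*
2. *both balls avoid the anchor, and some isomorphism between them preserves the root, the labels, and $\prec$.*

*Proof.* Let $\theta$ be an isomorphism between the decorated $R$-balls of $v$ and $v'$. Then $\theta(t)=t'$, so $B(t)=B(t')$. Let $\Gamma^\circ$ be $\Gamma$ without the two links. By (a), the nodes $v,t,v',t'$ are pairwise at distance more than $2\rho+1$ in $\Gamma^\circ$. If the node of $x$ is at distance at least $\rho$ from all four in $\Gamma^\circ$, its $\rho$-ball is unchanged, and case 1 holds.

Suppose instead that it is at distance $a<\rho$ from $v$; the other three cases are symmetric. Its $\rho$-ball in $\Gamma$ has two parts: its own $\rho$-ball in $\Gamma^\circ$, and the $(\rho-a-1)$-ball of $t$ in $\Gamma^\circ$. These parts are disjoint, and only the link $vt$ joins them. In $\Gamma'$, the second part is replaced by its image under $\theta$. So the identity on the first part and $\theta$ on the second form a decorated isomorphism.

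All these nodes lie in the $R$-balls of $v$ and $v'$, so (c) excludes the anchor. By (b), the buckets in the ball are distinct. Hence the induced isomorphism of $r$-balls preserves $\prec$. ∎

### 4.3 Guessing the Planted Colors

We shall see that a labeling which admits no swap satisfying both lemmas reveals almost all planted colors. In this subsection we show that this is very unlikely. The first lemma is the reason for using many scales.

**Lemma 8 (Scale Lemma).** *Let $\tau$ be any function from the columns to a set of size $M$. Let $t_1,\dots,t_d$ and $\pi$ be the columns and the permutation chosen by a row, and let $\sigma$ be an independent uniform permutation. Then the distributions of*
$$(\tau(t_1),\dots,\tau(t_d),\pi)\qquad\text{and}\qquad(\tau(t_1),\dots,\tau(t_d),\sigma)$$
*are at total variation distance at most $2d\sqrt{\ln M/(2S)}$.*

*Proof.* Let $\mu_w$ be the distribution of $\tau(t)$ for a uniform column $t$ whose word begins with $w$. For a uniform column with word $x_1\cdots x_S$, the chain rule for mutual information gives
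$$\sum_{j=1}^S I\bigl(\tau(t);x_j\mid x_1\cdots x_{j-1}\bigr)\le\ln M.$$
The $j$-th term is the average of $\mathrm{KL}(\mu_{w\alpha}\,\|\,\mu_w)$ over $w\in[d]^{j-1}$ and $\alpha\in[d]$. By the inequalities of Pinsker and Jensen,
$$\mathbb E_{j,w,\alpha}\|\mu_{w\alpha}-\mu_w\|\le\eta:=\sqrt{\ln M/(2S)}.$$

Given $j$, $w$, and $\pi$, the values $\tau(t_i)$ are independent, with distributions $\mu_{w\pi(i)}$. Their joint distribution is within $\sum_\alpha\|\mu_{w\alpha}-\mu_w\|$ of $\mu_w^{\otimes d}$. So both distributions in the statement are within $d\eta$ of the same one: choose $j$ and $w$, sample from $\mu_w^{\otimes d}$, and append an independent uniform permutation. ∎

A *hint* $h$ consists of:

- a set of slots declared to be cells, whose size we denote by $n(h)$;
- arbitrary sets $A(s),B(t)\subseteq[d]$ for all rows and columns;
- a cheap labeling of the declared cells and the palette vertices;
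- a set $F_\alpha(t)$ of profiles for each $\alpha\in[d]$ and each column $t$, where these sets can only shrink as the index of $t$ grows within a block.

A hint need not agree with the random choices. Given a hint, the buckets, and the chosen columns, we build a decorated skeleton as before, with one exception. A column chosen by more than $d$ declared cells is *overfull*, and receives no links. The degree is therefore still at most $d+2$.

A cell in row $s$ that is linked to column $t$ *guesses* $\alpha$ if $\alpha$ is the only element of $A(s)\cap B(t)$ for which $F_\alpha(t)$ contains the cell's profile. Let $W(h)$ be the number of cells that guess their planted color.

**Lemma 9 (Guessing Lemma).** *For every fixed hint $h$ and every fixed choice of buckets,*
$$\mathbb E\,d^{\,W(h)}\le2^N(1+e)^{dN}.$$

*Proof.* Let $\sigma_1,\dots,\sigma_N$ be fresh independent uniform permutations. Let $W_s$ count the correct guesses when each row $u\le s$ is *tested* against $\sigma_u$, and each row $u>s$ against $\pi_u$. Thus $W_0=W(h)$.

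**The last hybrid.** Fix all the chosen columns, and hence all the guesses. The permutation $\sigma_s$ agrees with the guesses on a given set $J$ of slots of row $s$ with probability at most $(d-|J|)!/d!\le(e/d)^{|J|}$. If $Y$ is the number of correct guesses in this row, then
$$\mathbb E\,d^Y\le\sum_{J\subseteq[d]}d^{|J|}(e/d)^{|J|}=(1+e)^d.$$
The $\sigma_s$ are independent, so $\mathbb E\,d^{W_N}\le(1+e)^{dN}$.

**One step.** It remains to show that $\mathbb E\,d^{W_{s-1}}\le2\,\mathbb E\,d^{W_s}$. Condition on the columns and test permutations of all rows other than $s$. Let $\Gamma^-$ be the skeleton obtained when the cells of row $s$ choose no columns, and let $W^-$ be its number of correct guesses. Both are now fixed.

Define $\tau(t)$ to be the isomorphism type of the decorated $3R$-ball of column $t$ in $\Gamma^-$, with some additional decorations. Each column carries its sets $F_\alpha$ and whether it is overfull, and each cell outside row $s$ carries its test color. The number $M$ of possible types does not depend on $\ell$ or $S$.

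Now let row $s$ choose its columns $t_1,\dots,t_d$, which are distinct. Links are added or removed only at these columns. So a guess can change only at a cell within distance $R+1$, in $\Gamma^-$, of some $t_i$ or of the node of row $s$. There are at most $K=(d+1)D$ such cells. Their old and new $R$-balls lie within the $3R$-balls in $\Gamma^-$ of these $d+1$ nodes.

If row $s$ is spread in $\Gamma^-$, these $3R$-balls are disjoint and have no edges between them. The ball of the row node is fixed by our conditioning. Hence there is a function $g$ with values in $[-K,K]$ such that, whenever the row is spread,
$$W_{s-1}-W^-=g(\tau(t_1),\dots,\tau(t_d),\pi_s),\qquad W_s-W^-=g(\tau(t_1),\dots,\tau(t_d),\sigma_s).$$
Both differences lie in $[-K,K]$ in any case. By Lemmas 4 and 8, the conditional expectations satisfy
$$\bigl|\mathbb E\,d^{W_{s-1}-W^-}-\mathbb E\,d^{W_s-W^-}\bigr|\le d^K\left(\frac{2d^2D}{\ell}+2d\sqrt{\frac{\ln M}{2S}}\right).$$
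For large $\ell$ and $S$, the right side is at most $d^{-K}$, which is at most $\mathbb E\,d^{W_s-W^-}$. Multiplying by $d^{W^-}$ and averaging over the conditioning completes the proof. ∎

### 4.4 The Main Results

**Proposition 10.** *There is a connected $k$-colorable graph $G$ of degree at most $k^2+k$, with an anchor and a linear order $\prec$, that has the following property. For every cheap labeling, there is a connected graph $G'$, with the same vertices and degrees, that is not $k$-colorable and satisfies the conclusion of Lemma 7.*

*Proof.* We first count hints. There are at most $2^{dN}$ sets of declared cells, and $2^{2dN}$ choices of the sets $A(s)$ and $B(t)$. There are at most $2N$ palette vertices, so there are at most $(k/2^{13})^{n(h)}k^{2N}$ cheap labelings. The sets $F_\alpha(t)$ are specified by one threshold index for each block, color, and profile. This gives at most $(\ell+1)^{dTN/\ell}\le2^N$ choices, for large $\ell$.

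Call a hint *successful* if $n(h)\ge0.4\,dN$ and $W(h)\ge n(h)-\varepsilon dN$. By Lemma 9 and Markov's inequality, a fixed hint is successful with probability at most
$$2^N(1+e)^{dN}d^{\,\varepsilon dN-n(h)}.$$
We have $k/(2^{13}d)\le2^{-12.9}$, $1+e\le2^{1.9}$, and $4k^2\le2^{0.01d}$. So the probability that some hint is successful is at most
$$2^{3dN}\,(4k^2)^N\,(1+e)^{dN}\,d^{\,\varepsilon dN}\left(\frac{k}{2^{13}d}\right)^{0.4dN}\le2^{(3+0.01+1.9+0.01-5.16)dN}<0.1.$$
We can therefore fix an outcome that satisfies Lemma 5 and has no successful hint. Let $G$ be its graph.

Suppose that some cheap labeling admits no swap satisfying the hypotheses of both Lemmas 6 and 7. Form a hint from this labeling, the true cells, and the true sets $A(s)$ and $B(t)$. No column is overfull. Put a profile in $F_\alpha(t)$ if it is the profile of more than $D$ clean cells of planted color $\alpha$ in columns of larger index in the block of $t$.

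Let $v'$ be a clean cell in column $t'$, and let $\alpha\in L(v')$ differ from its planted color. If the profile of $v'$ belonged to $F_\alpha(t')$, then one of the more than $D$ witnessing cells would be at distance more than $10R$ from $v'$. Swapping it with $v'$ would satisfy both lemmas. So the profile of $v'$ is not in $F_\alpha(t')$.

Consequently, a clean cell guesses its planted color unless it is among the last $D+1$ clean cells with its block, planted color, and profile. There are at most $(D+1)TdN/\ell\le\varepsilon dN/2$ such cells, for large $\ell$. At most $\varepsilon dN/2$ cells are not clean. The hint is therefore successful, which is a contradiction. ∎

**Removing the Identifiers.** The next lemma is the Ramsey argument of [11], applied to many copies of $G$ at once.

**Lemma 11.** *Suppose that a verifier of radius $r$ with label set $\Sigma$ certifies $k$-colorability on connected graphs of degree at most $k^2+k$. Then this class contains a $k$-colorable graph $H$, with identifiers, whose vertices are partitioned into copies of $G$, such that every accepted labeling is cheap on at most half of the copies.*

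*Proof.* Take many copies of $G$ and join their anchors by a path. The anchor has degree at most $k^2-1$ in $G$, so the degree bound is preserved. Permuting the colors in each copy shows that $H$ is $k$-colorable. Let $n$ be its number of vertices.

Call $I\subseteq[n]$ *homogeneous* if the verifier's answer on any labeled $r$-ball of degree at most $k^2+k$, with identifiers in $I$, depends on the identifiers only through their order. The number of ordered labeled balls is bounded independently of $n$. By Ramsey's theorem, there is an $n_0$, independent of $n$, such that any $n_0$ identifiers contain a homogeneous set of size $|V(G)|$.

Remove such sets repeatedly. For large $n$, at least half of the copies receive a homogeneous set, which we assign in the order $\prec$. The other copies receive the remaining identifiers.

Suppose that an accepted labeling is cheap on a copy with homogeneous identifiers. Replace that copy by the graph $G'$ of Proposition 10. Every ball that contains this copy's anchor is unchanged, and so is the ball of every vertex outside the copy. Each changed ball lies inside the copy, and is isomorphic to the old ball by a map preserving the labels and the order of identifiers. So every vertex still accepts, although the graph is not $k$-colorable. ∎

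**Theorem 12.** *For all $k$ and $r$, we have $q(k,r)\ge k/2^{13}$. This holds already on connected graphs of degree at most $k^2+k$.*

*Proof.* The statement is trivial for $k\le2^{13}$. Otherwise, if $|\Sigma|\le k/2^{13}$, take $\mathcal C_m=\Sigma^m$. Then every labeling is cheap on every copy. By Lemma 11, the $k$-colorable graph $H$ has no accepted labeling, which is a contradiction. ∎

**Corollary 13.** *Every constant-radius advice algorithm for $k$-coloring graphs of degree at most $k^2+k$ needs at least $\log k-13$ bits per vertex. Every monadic NP sentence defining $k$-colorability has at least $\log k-13$ set quantifiers, and $\lceil\log k\rceil$ suffice.*

*Proof.* The first claim follows from Theorem 12, since an advice algorithm gives a verifier.

For the second, suppose that $\exists X_1\cdots\exists X_c\,\psi$ defines $k$-colorability and that $2^c<k/2^{13}$. Take $r$ from Lemma 1, and let all labelings with $2^c$ labels be cheap. Choose sets $X_i$ that satisfy $\psi$ in the graph $G$ of Proposition 10. By Lemma 1, the same sets satisfy $\psi$ in $G'$, which is not $k$-colorable. For the upper bound, guess the colors in binary. ∎

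**Sparse Advice for Three Colors.** We can now prove the conjecture of Balliu et al. [3, Section 1.9, Question 2].

**Theorem 14.** *There are constants $\Delta$ and $\gamma>0$ with the following property. No advice algorithm of any constant radius 3-colors all 3-colorable graphs of degree at most $\Delta$ using one-bit advice in which at most a $\gamma$ fraction of the bits are 1.*

*Proof.* Let $k=2^{14}$, and let $H$ be a connected graph of degree at most $k^2+k$. We reduce the $k$-colorability of $H$ to the 3-colorability of a graph $H^*$.

Give each vertex of $H$ a triangle with vertices numbered $1,2,3$. For each edge of $H$, join the differently numbered vertices of its two triangles. In any proper 3-coloring, all these triangles are colored alike.

Express $k$-colorability as a 3CNF formula, with boundedly many variables and clauses for each vertex and each edge. Those of an edge are *owned* by its endpoint with the smaller identifier. Apply the standard reduction from 3SAT to 3-colorability [8], letting each gadget use its owner's triangle for the three reference colors. Finally, add pendant vertices so that each vertex of $H$ owns exactly $C$ vertices of $H^*$.

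The graph $H^*$ is 3-colorable exactly when $H$ is $k$-colorable. The number $C$ and a degree bound $\Delta$ for $H^*$ are absolute constants. Number the vertices owned by each vertex of $H$ canonically, using the order of its neighbors' identifiers. The $i$-th vertex owned by the vertex with identifier $x$ gets the identifier $C(x-1)+i$. Then any constant-radius computation on $H^*$ can be simulated with constant radius on $H$.

Let $\Sigma=\{0,1\}^C$. By (1), there is a $\delta>0$ such that the set $\mathcal C_m$ of sequences in $\Sigma^m$ with at most $\delta m$ nonzero entries has size at most $2^m=(k/2^{13})^m$. Put $\gamma=\delta/(2C)$. This constant does not depend on the radius.

Suppose that an algorithm as in the statement exists. Label each vertex of $H$ with the advice bits of the vertices it owns. The verifier simulates the algorithm and checks that its output is a proper 3-coloring. This certifies $k$-colorability, and every $k$-colorable $H$ has an accepted labeling in which at most a $\delta/2$ fraction of the labels are nonzero.

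However, on the graph of Lemma 11, every accepted labeling has more than a $\delta$ fraction of nonzero labels on at least half of the copies. This is a contradiction. ∎

## 5 Concluding Remarks

We have shown that a larger radius can reduce the number of labels needed to certify $k$-colorability by a constant factor, and by no more. Table 1 summarizes the results.

| Setting | Bound | Reference |
|---|---|---|
| Anonymous, radius 1 | exactly $k$ labels | [4] |
| Identifiers, radius $r$ | $\Omega((\log k)/r)$ bits | [4] |
| Identifiers, every constant radius | at least $k/2^{13}$ labels | Theorem 12 |
| Identifiers, radius $O(k\log k)$ | at most $\lceil k/2\rceil+2$ labels | Theorem 3 |
| Monadic NP | $\log k-O(1)$ set quantifiers | Corollary 13 |
| Advice for 3-coloring, bounded degree | one bit suffices | [3] |
| Advice for 3-coloring, bounded degree | cannot be arbitrarily sparse | Theorem 14 |

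*Table 1. The cost of certifying and locally computing colorings.*

We have not optimized the constant $2^{13}$, and the limiting behavior of $\min_r q(k,r)/k$ remains to be determined. For small $k$, our bounds leave open whether 3-colorability can be certified with one bit at a radius independent of the degree. It would also be interesting to know whether the bound for monadic NP survives the addition of a built-in linear order.
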